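\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\title{A Fixed-Point Proof of the Schur--Zassenhaus Theorem\\
for Finite Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrara and Trombetti proved that a Hall ideal $I$ of a finite skew brace
has a sub-skew brace complement containing any prescribed left ideal of
order coprime to $|I|$. We obtain this theorem from a single fixed point of
a group acting on additive cosets, quoting only the Schur--Zassenhaus
Theorem for groups. The same action gives the Sylow and Hall versions. An
example shows that the result for skew braces implies, in turn, the
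conjugacy of complements in groups.
\end{abstract}

\noindent\emph{Mathematics Subject Classification} (2020):
Primary 16T25; Secondary 20D20, 20N99

\noindent\emph{Keywords}: skew brace; Schur--Zassenhaus Theorem; left ideal;
coprime action

\section{Introduction}

For finite groups, the theorem of Schur and Zassenhaus reads as follows
(see \cite[9.1.2]{Rob}; the solubility assumption made there is removed by
\cite{FeitThompson}).
\begin{quote}
(SZ)\quad \emph{A normal subgroup of a finite group whose order and index
are coprime has a complement, and all its complements are conjugate.}
\end{quote}

After partial results by Rathee and Yadav \cite{RY}, the existence of
complements was extended to all finite skew braces by Damele \cite{DamSZ}
and, independently, by Ferrara and Trombetti \cite{FT}. The result in
\cite{FT} is the stronger one, since the complement can be made to contain a
given left ideal. Its proof develops Truman's method for the Sylow and Hall
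theorems \cite{Tru}. It begins with a lemma embedding $\pi$-subgroups in
Hall $\pi$-subgroups, and applies this lemma in three different groups: to
choose a multiplicative complement, to construct an additive complement
invariant under it, and to match the two. Damele's proof needs the same
lemma, the Hall theorem for trifactorised groups of \cite{BPP}, and a
translation from trifactorised subgroups back to sub-skew braces. The
trifactorised method has since been extended to containment of left ideals
in \cite{BPPdom}, a preprint that we know only through the account in
\cite{CP}.

The purpose of this note is to give a simpler proof of the full theorem of
Ferrara and Trombetti (see Theorem~\ref{main}). Let $Q$ be \emph{any}
multiplicative complement and let $S$ be the left ideal. The maps
\[
        x\longmapsto q\circ x+s\qquad(q\in Q,\ s\in S)
\]
form a group, which by coprimeness fixes a coset of an additive complement.
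Moving this coset so that it passes through $0$ gives the required sub-skew
brace. Thus closure under both operations and the containment of $S$ all
come from one fixed point. The embedding lemma, the construction of an
invariant complement and the theory of factorised groups are not needed.

Three ideas are borrowed. The Frattini argument which produces the fixed
point is Glauberman's \cite{Gla}. The passage from a set which is a coset
for both operations to a sub-skew brace is the last step of
\cite[Theorem~2.1]{Tru}, and it is also used in \cite{FT}. Letting a group
act on its subsets by multiplication goes back to Wielandt \cite{Wie}, and
Damele \cite{DamCount} has used this device to count sub-skew braces of
prime-power order. His congruence concerns one prime at a time and does not
give complements of arbitrary Hall ideals.

We also show that the conjugacy part of (SZ) follows from the mere existence
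of complements in skew braces, so it is an unavoidable part of the problem
(see Example~\ref{converse}). We end by recovering the other theorems of
\cite{FT} from the same set of cosets (see Theorems~\ref{hall}
and~\ref{third}).

\section{Proof of the main result}

Let $B=(B,+,\circ)$ be a skew brace. Its two groups have the same identity
$0$, and $a\circ x=a+\lambda_a(x)$, where each $\lambda_a$ is an
automorphism of $(B,+)$ (see \cite{GV}). We write $\bar a$ for the inverse
of $a$ in $(B,\circ)$, and $\circ$ takes precedence over $+$. A subgroup $S$
of $(B,+)$ is a \emph{sub-skew brace} if it is also a subgroup of
$(B,\circ)$, a \emph{left ideal} if $\lambda_a(S)=S$ for all $a\in B$, and
an \emph{ideal} if it is a left ideal and a normal subgroup of both groups.

Let $G$ be a group, written additively but not necessarily abelian. A
permutation of $G$ is \emph{affine} if it has the form
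$x\mapsto a+\alpha(x)$ with $a\in G$ and $\alpha\in\operatorname{Aut}(G)$.
These permutations form a group, the holomorph of $G$. It contains the left
translations and, since $x+b=b+(-b+x+b)$, the right translations. Put
\[
        \Omega_n(G)=\{\,g+P:\ g\in G,\ P\leq G,\ |P|=n\,\}.
\]
Affine permutations act on $\Omega_n(G)$, because
$a+\alpha(g+P)=(a+\alpha(g))+\alpha(P)$.

\smallskip

The next statement is Glauberman's lemma for this action. We prove it
directly from (SZ).

\begin{lem}\label{fixed}
Let $N$ be a normal subgroup of index $n$ in a finite group $G$, and let $U$
be a group of affine permutations of $G$. If $|N|$ is coprime to both $n$
and $|U|$, then $U$ fixes a member of $\Omega_n(G)$.
\end{lem}

\begin{proof}
Let $M$ be the group of all maps $x\mapsto i+x+j$ with $i,j\in N$. It is a
homomorphic image of $N\times N$, so its order is coprime to $|U|$. It is
normalised by every affine permutation $f\colon x\mapsto a+\alpha(x)$,
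because the normal Hall subgroup $N$ is characteristic and
\[
        f(i+x+j)=(a+\alpha(i)-a)+f(x)+\alpha(j).
\]
By (SZ), $N$ has a complement $P$, and every subgroup of order $n$ is
$-j+P+j$ for some $j\in N$. Each left coset of such a subgroup has a
representative in $N$. Hence $M$ is transitive on $\Omega_n(G)$.

It follows that $MU=MT$, where $T$ is the stabiliser of $P$ in $MU$. Then
$T/(T\cap M)\simeq U$, so by (SZ) the group $T$ has a subgroup $V$ of order
$|U|$. Both $U$ and $V$ are complements of $M$ in $MU$, so (SZ) gives
$U=fVf^{-1}$ for some $f\in MU$. Thus $U$ fixes $f(P)$.
\end{proof}

\begin{theo}[{\cite[Theorem~2.2]{FT}}]\label{main}
Let $I$ be an ideal of a finite skew brace $B$ whose order is coprime to
$n=|B/I|$, and let $\pi$ be the set of prime divisors of $n$. Then every
left ideal $S$ of $B$ whose order is a $\pi$-number lies in a sub-skew brace
$H$ such that $B=I+H=I\circ H$ and $I\cap H=\{0\}$.
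\end{theo}

\begin{proof}
By (SZ), the group $(B,\circ)$ has a subgroup $Q$ of order $n$. The maps
$x\mapsto q\circ x$ $(q\in Q)$ and the maps $x\mapsto x+s$ $(s\in S)$ form
two $\pi$-groups of affine permutations of $(B,+)$. The first normalises the
second, since $q\circ(x+s)=q\circ x+\lambda_q(s)$. Their product $U$ is
therefore a $\pi$-group, and by Lemma~\ref{fixed}, with $N=I$, it fixes some
$X\in\Omega_n(B,+)$.

Choose $g\in X$ and put $H=\bar g\circ X$. As $X$ is $U$-invariant, it
contains $Q\circ g$ and $g+S=g\circ S$. Hence
\[
        \bar g\circ Q\circ g\subseteq H
        \qquad\text{and}\qquad S\subseteq H.
\]
Since $|H|=n=|Q|$, the first inclusion is an equality, so $H$ is a subgroup
of $(B,\circ)$. Since $x\mapsto\bar g\circ x$ is affine, $H$ is also an
additive coset; it contains $0$, so it is a subgroup of $(B,+)$. Thus $H$ is
a sub-skew brace of order $n$ containing $S$. Coprimeness gives
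$I\cap H=\{0\}$, whence $|I+H|=|I\circ H|=|I|\,n=|B|$.
\end{proof}

\begin{rem}
The normality of $I$ in $(B,\circ)$ was used only to find $Q$. So the
conclusion holds for any normal Hall subgroup $I$ of $(B,+)$, of index $n$
say, provided that $(B,\circ)$ has a subgroup of order $n$. This last
condition is clearly necessary.
\end{rem}

The proof of the main result is now complete. Like those in \cite{DamSZ,FT},
it depends on the Feit--Thompson Theorem through the conjugacy part of (SZ).
The following construction shows that removing this dependence, even for
$S=\{0\}$, would remove it from (SZ) as well.

\begin{ex}\label{converse}
Let $A$ and $A_1$ be non-trivial complements of a normal Hall subgroup $N$
of a finite group $G$, written multiplicatively. We deduce that they are
conjugate from the case $S=\{0\}$ of Theorem~\ref{main}.

For $a\in A$, let $a_1$ be the unique element of $A_1\cap aN$. Choose a
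prime $p$ dividing $|A|$ and form $G^p\rtimes\langle t\rangle$, where $t$
has order $p$ and shifts the coordinates cyclically one place to the right.
Put
\[
        V=\{(a,a_1,\dots,a_1):a\in A\},\qquad E=N^pV\langle t\rangle .
\]
The subgroup $N^pV$ consists of the tuples whose entries agree modulo $N$.
Hence $E$ is a group, $E/N^p\simeq A\times\langle t\rangle$, and $N^p$ is a
normal Hall subgroup of $E$. On $B=E\times V$ define
\[
        (e,v)+(f,w)=(ef,vw),\qquad (e,v)\circ(f,w)=(evfv^{-1},vw).
\]
These are a direct and a semidirect product, and
$\lambda_{(e,v)}(f,w)=(vfv^{-1},w)$ is an additive automorphism. So $B$ is a
skew brace (the construction is standard; compare
\cite[Example~1]{DamSZ}), and $I=N^p\times\{1\}$ is an ideal whose order and
index are coprime.

Let $H$ be a sub-skew brace complement of $I$. It projects onto $V$, so
$K=\{e\in E:(e,1)\in H\}$ has order $|H|/|V|=|E:N^p|$ and is a complement of
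$N^p$ in $E$. Since $\lambda_h(H)=H$ for all $h\in H$, the group $V$
normalises $K$. Then $KV$ is a subgroup of order coprime to $|N|$, which
forces $V\leq K$.

Now $K$ contains an element $c=(x_1,\dots,x_p)t$ with all $x_k\in N$. This
element is central in $E$ modulo $N^p$, hence central in $K$, and so it
commutes with $V$. Comparing second coordinates in $cvc^{-1}=v$ for $v\in V$
gives $x_2ax_2^{-1}=a_1$ for all $a\in A$. Therefore $A_1=x_2Ax_2^{-1}$.
\end{ex}

For the Sylow and Hall versions, only the reason for the fixed point
changes. We use Sylow's theorems and Hall's theorem \cite[9.1.7]{Rob}: in a
finite soluble group every $\pi$-subgroup lies in a Hall $\pi$-subgroup, and
the Hall $\pi$-subgroups are conjugate.

\begin{theo}[{\cite[Theorems~2.5 and~2.6]{FT}}]\label{hall}
Let $B$ be a finite skew brace, let $\pi$ be a set of primes, and let $n$ be
the $\pi$-part of $|B|$. Suppose that $\pi=\{p\}$, or that $(B,+)$ and
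$(B,\circ)$ are soluble. Then every left ideal $S$ whose order is a
$\pi$-number lies in a sub-skew brace of order $n$.
\end{theo}

\begin{proof}
Choose subgroups $P\leq(B,+)$ and $Q\leq(B,\circ)$ of order $n$, and define
the $\pi$-group $U$ as in the proof of Theorem~\ref{main}. By the second
paragraph of that proof, it is enough to show that $U$ fixes a member of
$\Omega=\Omega_n(B,+)$. The additive subgroups of order $n$ are conjugate,
so $|\Omega|=|B:P|\,|B:N_{(B,+)}(P)|$ is a $\pi'$-number. This settles the
case $\pi=\{p\}$.

In the soluble case, let $M$ be the group of all maps $x\mapsto a+x+b$ with
$a,b\in B$. As in Lemma~\ref{fixed}, it is normalised by $U$ and transitive
on $\Omega$. Both $M$ and $U$ are soluble, and hence so is $MU$. The
stabiliser of $P$ in $MU$ has index $|\Omega|$, so it contains a Hall
$\pi$-subgroup of $MU$, and therefore a conjugate of $U$. Thus $U$ has a
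fixed point.
\end{proof}

We close by counting the same cosets. The argument is Wielandt's \cite{Wie},
and for skew braces it is essentially a special case of Damele's
\cite{DamCount}; we include it for completeness.

\begin{theo}[{\cite[Theorem~2.8]{FT}}]\label{third}
Let $B$ be a skew brace of order $nm$, where $n$ is a power of a prime $p$
and $p\nmid m$. Then the number $n_p(B)$ of its sub-skew braces of order $n$
is congruent to $1$ modulo $p$.
\end{theo}

\begin{proof}
Let $(B,\circ)$ act on $\Omega=\Omega_n(B,+)$ by left multiplication. Every
orbit has a member $P$ containing $0$, and such a member is an additive
subgroup. If $T$ is its stabiliser, then $P$ is a union of cosets
$T\circ x$, one of which is $T$. So $T\subseteq P$ and $|T|$ divides $n$.
The length of the orbit is therefore divisible by $p$ unless $T=P$, that is,
unless $P$ is a sub-skew brace. In that case the orbit consists of the $m$
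left cosets of $P$ in $(B,\circ)$, and only $P$ contains $0$. Hence
$|\Omega|\equiv m\,n_p(B)\pmod p$. On the other hand,
$|\Omega|=m\,|\mathrm{Syl}_p(B,+)|\equiv m\pmod p$, and we may cancel $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP}
\textsc{A. Ballester-Bolinches -- P. P\'erez-Altarriba -- V. P\'erez-Calabuig}:
``On finite trifactorised groups and Sylow and Hall theorems for skew
braces'', arXiv:2606.24977 (2026).

\bibitem{BPPdom}
\textsc{A. Ballester-Bolinches -- P. P\'erez-Altarriba -- V. P\'erez-Calabuig}:
``On finite trifactorised groups and dominance Sylow and Hall theorems for
finite skew braces'', preprint (2026).

\bibitem{CP}
\textsc{S. Camp-Mora -- P. P\'erez-Altarriba}:
``Carter-like theorems for skew braces'', arXiv:2609.39430 (2026).

\bibitem{DamSZ}
\textsc{M. Damele}:
``A Schur--Zassenhaus theorem for finite skew braces'',
arXiv:2606.29295 (2026).

\bibitem{DamCount}
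\textsc{M. Damele}:
``Counting sub-skew braces of prime power order'', arXiv:2612.50235.

\bibitem{FeitThompson}
\textsc{W. Feit -- J.G. Thompson}:
``Solvability of groups of odd order'',
\emph{Pacific J. Math.} 13 (1963), 775--1029.

\bibitem{FT}
\textsc{M. Ferrara -- M. Trombetti}:
``The Schur--Zassenhaus Theorem and Sylow's Third Theorem for finite skew
braces'', arXiv:2606.30453 (2026).

\bibitem{Gla}
\textsc{G. Glauberman}:
``Fixed points in groups with operator groups'',
\emph{Math. Z.} 84 (1964), 120--125.

\bibitem{GV}
\textsc{L. Guarnieri -- L. Vendramin}:
``Skew braces and the Yang--Baxter equation'',
\emph{Math. Comp.} 86 (2017), 2519--2534.

\bibitem{RY}
\textsc{N. Rathee -- M.K. Yadav}:
``Skew brace extensions, second cohomology and complements'',
arXiv:2601.12371 (2026).

\bibitem{Rob}
\textsc{D.J.S. Robinson}:
``A Course in the Theory of Groups'', 2nd ed.,
\emph{Springer}, New York (1996).

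\bibitem{Tru}
\textsc{P.J. Truman}:
``Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem
for skew braces'', \emph{Bull. Lond. Math. Soc.} 58 (2026), e70529;
arXiv:2606.18414.

\bibitem{Wie}
\textsc{H. Wielandt}:
``Ein Beweis f\"ur die Existenz der Sylowgruppen'',
\emph{Arch. Math. (Basel)} 10 (1959), 401--402.

\end{thebibliography}
\end{document}
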